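\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}

\title{\textbf{\Large{PROJECTIVE PLANES OF LENZ--BARLOTTI CLASS I.6 AND BOL LOOPS OF EXPONENT TWO}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A projective plane has Lenz--Barlotti class I.6 if, for some flag $(P,L)$, its transitive point-line pairs match the other points of $L$ with the other lines through $P$. No finite plane has this class. We prove that any such plane yields a special Moufang set that does not come from a quadratic Jordan division algebra. So the class is empty if the standard conjecture on special Moufang sets holds. Without any conjecture, we show that the homology groups are either infinite elementary abelian $3$-groups, or perfect non-periodic groups with trivial center. The main step is the non-existence of certain Bol loops of exponent two.
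\end{abstract}

\section{Introduction}

Let $x$ be a point and $\ell$ a line of a projective plane $\Pi$. The pair $(x,\ell)$ is \emph{transitive} if the collineations with center $x$ and axis $\ell$ act transitively on $m\setminus(\{x\}\cup\ell)$, for every line $m\neq\ell$ through $x$. Lenz \cite{Le} and Barlotti \cite{Bar} listed the possible sets of transitive pairs. The plane has \emph{class I.6} if this set is
\begin{equation}\label{fig}
\{(x,\ell_x)\mid x\in L\setminus\{P\}\},
\end{equation}
where $P$ is a point on a line $L$, and $x\mapsto\ell_x$ is a bijection from $L\setminus\{P\}$ onto the set of lines through $P$ other than $L$.

Whether such a plane exists has been a question since 1957. After partial results of J\'onsson \cite{Jo} and others, Yaqub \cite{Ya} proved that there is no finite one. To our knowledge, I.6 is the only Lenz--Barlotti class for which it is unknown whether any plane belongs to it (see \cite[\S3.1]{De} and \cite{We}).

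In this paper we treat planes of arbitrary cardinality. The homology groups of a plane of class I.6 form a Moufang set. We prove that it is special and does not come from a quadratic Jordan division algebra. We also prove that a homology group is either an infinite elementary abelian $3$-group, or a perfect non-periodic group with trivial center and no involutions (Theorem \ref{mt}).

This falls short of an unconditional answer. Every known special Moufang set comes from a quadratic Jordan division algebra, and it is conjectured that there are no others (see \cite{DS2,DST,Gr}). Our theorem excludes all the known ones, and shows that class I.6 is empty if that conjecture is true. We do not prove the conjecture.

Our method is taken from the construction of free Bol loops of exponent two by Grishkov, Rasskazova and Souza dos Anjos \cite{GRS}, which builds on \cite{Ba,As}. They consider a group $W$ generated by a normal set $B$ of elements of order at most two, and a point stabilizer $K$. By a study of words in the generators they prove that
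\begin{equation}\label{baer}
W=KB\qquad\text{and}\qquad K\cap BB=\{1\}.
\end{equation}
We find these two conditions inside a plane of class I.6. In \cite{GRS} the group is a free product, and both can be satisfied. Here the generators obey further relations, and we show that the words which the first condition puts into $K$ violate the second. The doubly transitive action of the homology groups is already the starting point of the work on finite planes, and we claim no novelty for it.

\section{Preliminaries}

Maps act on the right, and $g^h=h^{-1}gh$. Let $W$ be a group, $K$ a subgroup, and $B$ a normal subset containing $1$ with $b^2=1$ for all $b\in B$. If \eqref{baer} holds, then $B$ is a twisted subgroup and a right transversal of $K$. It is then a Bol loop of exponent two, with the product defined by $Kbb'=K(b*b')$ \cite[Proposition 5.2]{FKP}.

\begin{defi}
An \emph{I.6-pencil} of $\Pi$ is a set \eqref{fig} of transitive pairs with the following property. If $X=L\setminus\{P\}$ and $U_y$ is the group of homologies with center $y$ and axis $\ell_y$, then $\ell_xg=\ell_{xg}$ for all $x,y\in X$ and $g\in U_y$.
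\end{defi}

Collineations permute the transitive pairs, so a plane of class I.6 has an I.6-pencil. Its order is greater than $4$, because the planes of order at most $4$ are Desarguesian.

\begin{ex}\label{ex4}
In the plane over $\FF_4$, let $L$ be the line at infinity and $P$ the vertical direction. Match the slope $m$ with the vertical line over $m^2$. A homology for this pair multiplies differences of abscissas by some $\lambda$, and differences of slopes by $\lambda^{-1}$. Since $\lambda^{-2}=\lambda$, we have an I.6-pencil.
\end{ex}

A \emph{Moufang set} $\MM$ is a set $X$ with $|X|\geq3$, together with \emph{root groups} $U_x\leq Sym(X)$, $x\in X$. Each $U_x$ fixes $x$ and is regular on $X\setminus\{x\}$, and $U_x^g=U_{xg}$ for all $g\in G=\langle U_y\mid y\in X\rangle$. Fix two points $0,\infty$ and put $U=X\setminus\{\infty\}$ and $U^\#=U\setminus\{0\}$. Let $\alpha_a\in U_\infty$ map $0$ to $a$, and let $v_a\in U_0$ map $\infty$ to $a$. The rule $b+a=b\alpha_a$ makes $U$ a group isomorphic to $U_\infty$, not necessarily abelian. The stabilizer $H$ of $0$ and $\infty$ in $G$ acts on $U$ by automorphisms.

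For $a\in U^\#$, exactly one element of $U_0\alpha_aU_0$ interchanges $0$ and $\infty$, namely
\begin{equation}\label{mu}
\mu_a=v_{-a}\,\alpha_a\,v_a^{-1}.
\end{equation}
In particular $\mu_{-a}=\mu_a^{-1}$. The Moufang set is \emph{special} if $v_{-a}=v_a^{-1}$ for all $a\in U^\#$. Equivalently, $(-a)\mu_b=-(a\mu_b)$ for all $a,b\in U^\#$.

\begin{prop}[\cite{DS1,DST,SW}; see also \cite{DS2}]\label{facts}
Let $\MM$ be special and $a,b\in U^\#$.

(a) $a\mu_b=-a$ if and only if $b=\pm a$.

(b) If $a+b\neq0$, then $a\mu_{a+b}=-b-a+a\mu_b-b$.

(c) $U$ is abelian if and only if $\mu_x^2=1$ for all $x\in U^\#$. In that case $U$ is a vector space over a prime field, and every scalar $\lambda\neq0$ satisfies
\begin{equation}\label{scal}
b\mu_{\lambda a}=\lambda^2(b\mu_a),\qquad (\lambda b)\mu_a=\lambda^{-1}(b\mu_a).
\end{equation}

(d) If $a$ has finite order, then this order is a prime $q$, and $(sa)\mu_{ta}=-t^2s^{-1}a$ for $s,t\in\FF_q^*$.

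(e) If $U$ contains an involution, then $U$ has exponent $2$. Otherwise $0$ and $U$ are the only $H$-invariant subgroups of $U$.
\end{prop}

Every quadratic Jordan division algebra $J$, with quadratic operators $Q_a$, gives a special Moufang set $\MM(J)$ with $U=(J,+)$ and $x\mu_a=-Q_a(x^{-1})$ \cite{DW}. Isotopes give the same Moufang set, so any nonzero element can be taken as the unit. Moreover, \eqref{scal} holds for every $\lambda\neq0$ in the center of $J$.

In characteristic not $2$, a Jordan division algebra is a division ring, the set of symmetric elements of a division ring with involution, the algebra of an anisotropic quadratic form, or an Albert algebra \cite[Theorem 15.7]{MZ}. Over $\FF_3$, anisotropic quadratic forms have dimension at most $2$, and there are no Albert division algebras. This gives the following.

\begin{prop}\label{zel}
If $J$ is a Jordan division algebra with center $\FF_3$, then there is a division ring $D$ such that $J=D$, or $J=\{x\in D\mid x^*=x\}$ for an involution $*$ of $D$. In both cases $x\mu_a=-ax^{-1}a$.
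\end{prop}

\section{Construction of the Baer system of a plane}

\begin{defi}
Let $\MM$ be a special Moufang set. A \emph{Baer system} over $\MM$ consists of a disjoint union $F=F_\infty\cup F_0$ of nonempty sets, and permutations $n$ and $\mu_a$ $(a\in U^\#)$ of the disjoint union $X\cup F$, such that:

(B1) $n$ is trivial on $X$, and $\mu_a$ acts on $X$ as the map \eqref{mu};

(B2) $n$ commutes with each $\mu_a$, $\mu_{-a}=\mu_a^{-1}$, and $\mu_a^{\mu_b}=\mu_{-a\mu_b}$;

(B3) these permutations interchange $F_\infty$ and $F_0$, and for all $p\in F_\infty$ and $p'\in F_0$, exactly one member of the list $n,\ n^{-1},\ \mu_a\ (a\in U^\#)$ maps $p$ to $p'$.
\end{defi}

\begin{prop}\label{plane}
Let $\Pi$ be a plane of order at least $3$ with an I.6-pencil. Then the homology groups $U_x$ form a special Moufang set on $X$, and there is a Baer system over it with $F_x=\ell_x\setminus\{P\}$ for $x=0,\infty$.
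\end{prop}
\begin{proof}
Each $U_x$ is faithful and regular on $X\setminus\{x\}$, and $U_x^g=U_{xg}$ for $g\in U_y$. So we have a Moufang set, and we may regard $\alpha_a$, $v_a$ and the product \eqref{mu} as collineations.

For $x\in X$, let $\varphi_x:F_\infty\to F_0$ be the projection with center $x$. The line joining $p\in F_\infty$ to $p'\in F_0$ meets $L$ in one point of $X$. Hence exactly one $\varphi_x$ maps $p$ to $p'$.

Define $n$ as $\varphi_0$ on $F_\infty$, as $\varphi_\infty^{-1}$ on $F_0$, and as the identity on $X$. The definition is symmetric in $0$ and $\infty$, so $n$ commutes with each $\mu_a$. On $F_\infty$, the maps $n$ and $n^{-1}$ are $\varphi_0$ and $\varphi_\infty$.

Put $v=v_{-a}$ and $v'=v_a^{-1}$. Then $\mu_a=(v\alpha_av^{-1})(vv')$. The second factor lies in $U_0$, so it fixes $0$ and every point of $F_0$. The first is therefore a homology with center $\infty v^{-1}$ that maps $\ell_\infty$ to $\ell_0$. Thus $\mu_a$ acts on $F_\infty$ as $\varphi_x$, with $x=\infty v_{-a}^{-1}$. Since $a\mapsto\infty v_{-a}^{-1}$ is a permutation of $U^\#$, we get (B3). In particular, $a\mapsto\mu_a$ is injective.

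Write $\mu=\mu_a$. From $\mu=v\alpha_av'$ we obtain
\[
\mu=\alpha_a\,v'\,v^{\mu}=v'\,v^{\mu}\,\alpha_a^{\mu}.
\]
Here $v^\mu=\alpha_b$ for some $b\in U^\#$, and $\alpha_a^\mu\in U_0$. The last expression shows that $\mu=\mu_b$ and $v'=v_{-b}$. By injectivity $b=a$. So $v_a^{-1}=v_{-a}$, the Moufang set is special, and
\begin{equation}\label{braid}
\mu_a=\alpha_a\,v_{-a}\,\alpha_a .
\end{equation}

Only one element of $U_\infty v_{-a}U_\infty$ interchanges $0$ and $\infty$, and by \eqref{braid} it is $\mu_a$. Since $\mu_a^{\mu_b}$ lies in $U_\infty v_{a\mu_b}U_\infty$ and interchanges $0$ and $\infty$, it equals $\mu_{-a\mu_b}$. This proves (B2).
\end{proof}

We now fix notation for an arbitrary Baer system. Let
\[
S_0=\{\mu_a\mid a\in U^\#\},\qquad S=S_0\cup\{n,n^{-1}\},\qquad \Gamma=\langle S\rangle,\qquad \nu=n^2.
\]
Choose $p\in F_\infty$, and let $K$ be its stabilizer in $\Gamma$. The set $S$ is closed under inversion and conjugation, and (B3) gives the following form of \eqref{baer}.

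\begin{itemize}
\item[(T1)] Each element of $\Gamma$ that interchanges $F_\infty$ and $F_0$ lies in $Ks$ for exactly one $s\in S$.
\item[(T2)] If $s,t\in S$ and $st\in K$, then $st=1$.
\end{itemize}

An element of $\Gamma$ is \emph{even} if it fixes the points $0,\infty$ of $X$, and \emph{odd} otherwise. Let $K^+$ be the group of even elements of $K$. An even element $g$ acts on $U$ as an automorphism, and $\mu_a^g=\mu_{ag}$. By Proposition \ref{facts}(a), $\mu_a$ commutes with $\mu_b$ only if $b=\pm a$.

Let $Z$ be the group of elements of $\Gamma$ that are trivial on $X$ and preserve $F_\infty$. It is central in $\Gamma$. As $\Gamma$ is transitive on $F$, the group $Z$ is semiregular on $F$. We have $1\neq\nu\in Z$, so $Z=\{1,\nu\}$ whenever $|Z|\leq2$.

\begin{lem}\label{big}
Suppose that $|Z|>2$. Then there is $c\in U^\#$ with the following properties, where $e=3$ if $c=-c$, and $e=4$ otherwise.

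(a) $K^+$ fixes $c$, and $|Z|\leq e$.

(b) For each $a\in U^\#$, the set $R(a)=\{b\in U^\#\mid c\mu_b=c\mu_a\}$ has at most $e$ elements.

(c) If $a\neq\pm c$, there are $|Z|$ elements $b$ with $\mu_a\mu_b^{-1}\in K^+Z$, and they all lie in $R(a)$.
\end{lem}
\begin{proof}
The orbit $pnZ$ has more than two points, so it contains some $p\mu_c$. Then $K$ contains an element $\kappa$ that is the product of $\mu_c$ and a central element. For $k\in K$ we have $\mu_c^{-1}\mu_c^k=\kappa^{-1}\kappa^k\in K$. By (T2), $K$ centralizes $\mu_c$, and so $K^+$ fixes $c$.

The elements of $S$ that commute with $\mu_c$ are $n^{\pm1}$ and $\mu_{\pm c}$, and there are $e$ of them. If $s\in S$ and $ps\in pnZ$, then $s\in KnZ$, so $s$ is one of them. This proves (a).

If $b\in R(a)$, then $\mu_b\mu_a^{-1}$ commutes with $\mu_c$. By (T1), $\mu_b\mu_a^{-1}n\in Ks$ for some $s\in S$, and $s$ commutes with $\mu_c$. As $s$ determines $p\mu_b$, it determines $b$. This proves (b).

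If $a\neq\pm c$, then $p\mu_a\notin pnZ$. So the orbit $p\mu_aZ$ consists of $|Z|$ points of the form $p\mu_b$. For each of them $\mu_a\mu_b^{-1}$ lies in $K^+Z$, and hence fixes $c$.
\end{proof}

\section{Proof that abelian root groups have exponent three}

In this section we have a Baer system with $U$ abelian.

\begin{lem}\label{scalar}
Suppose that $U$ does not have exponent $2$ and that $Z=\{1,\nu\}$. Then $\mu_a^2=\nu$ for all $a\in U^\#$. Moreover, the prime field of $U$ is $\FF_3$, and if $\MM=\MM(J)$, then the center of $J$ is $\FF_3$.
\end{lem}
\begin{proof}
By Proposition \ref{facts}(c), $\mu_a^2\in Z$. Since $\mu_a\neq\mu_{-a}$, we get $\mu_a^2=\nu$ and $\mu_{-a}=\nu\mu_a$.

Let $\lambda\neq0$ lie in the prime field, or in the center of $J$. Take $d\in U^\#$ and put $h=\mu_{-d}\mu_{\lambda d}$. By \eqref{scal}, the elements $h\mu_a$ and $\mu_{\lambda^{-1}a}$ agree on $X$, so they differ by an element of $Z$. Thus
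\[
\{h\mu_a,\ h\mu_{-a}\}=\{\mu_{\lambda^{-1}a},\ \mu_{-\lambda^{-1}a}\},
\]
and $hS_0=S_0$. Taking complements of $phS_0=pS_0$ in $F_0$, we obtain $\{phn,phn^{-1}\}=\{pn,pn^{-1}\}$. Hence $K$ contains $h$ or $h\nu=\mu_{-d}\mu_{-\lambda d}$. By (T2), $\lambda=\pm1$.
\end{proof}

\begin{lem}\label{two}
If $U$ has exponent $2$, then $|U|=2$.
\end{lem}
\begin{proof}
Suppose that $|U|>2$. All the $\mu_a$ are involutions. We have two cases.

(i) $Z=\{1,\nu\}$. Then $\nu$ interchanges $pn$ and $pn^{-1}$. So for $a\in U^\#$ we have $p\mu_a\nu=p\mu_b$ with $b\neq a$. Now $\mu_a\mu_b\nu\in K$, and its square is $\mu_a\mu_a^{\mu_b}$. By (T2), $\mu_a$ and $\mu_b$ commute, which is a contradiction.

(ii) $|Z|>2$. Take $c$ as in Lemma \ref{big}, so that $|Z|=3$. Let $a\notin\{0,c\}$. Then $|R(a)|=3$. We claim that the elements of $R(a)$ have sum $0$.

Choose $a'\neq a$ in $R(a)$, and put $t=\mu_a\mu_{a'}$. Since $t\in K^+Z$, the element $t^3=\mu_a\mu_{a'}^{\,t}$ lies in $K$, and so $t^3=1$ by (T2). Thus $\langle\mu_a,\mu_{a'}\rangle$ is dihedral of order $6$. Its third involution is $\mu_{a''}$, where $a''=a\mu_{a'}=a'\mu_a$, and $\mu_{a''}$ interchanges $a$ and $a'$. As $t$ fixes $c$, we have $R(a)=\{a,a',a''\}$.

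Put $b=a+a'$. Proposition \ref{facts}(b) gives $a\mu_b=a+a''$ and $a'\mu_b=a'+a''$. So the automorphism $\mu_{a''}\mu_b$ of $U$ maps $a'$ to $a+a''$ and $a$ to $a'+a''$. It therefore fixes $b$, and $b\mu_{a''}=b\mu_b=b$. By Proposition \ref{facts}(a), $b=a''$. This proves the claim.

Finally, $c\notin R(a)$, and $c\mu_{c+x}=c+c\mu_x$ for $x\notin\{0,c\}$. Hence $R(a+c)=R(a)+c$. The elements of this set have sum $3c=c\neq0$, contrary to the claim for $a+c$.
\end{proof}

\begin{prop}\label{three}
If $U$ is abelian and $|U|>2$, then $U$ has exponent $3$.
\end{prop}
\begin{proof}
Suppose not. By Lemma \ref{two}, the characteristic is $0$ or at least $5$. By Lemma \ref{scalar}, $|Z|>2$. Take $c$ as in Lemma \ref{big} and put $a=2c$. Then $a\neq\pm c$, so there is $b\neq\pm a$ with $\mu_a\mu_b^{-1}\in K^+Z$. This element fixes $c$, and hence it fixes $a$. Thus $a\mu_b=a\mu_a=-a$, which contradicts Proposition \ref{facts}(a).
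\end{proof}

\section{Proof that Jordan algebras give no large planes}

In this section $J\neq\FF_3$ is a Jordan division algebra of characteristic $3$, and we assume that there is a Baer system over $\MM(J)$. Some element of $J$ has its square outside $\FF_3$. Indeed, if $a\notin\FF_3$ and $a^2\in\FF_3$, then $(1+a)^2\notin\FF_3$.

\begin{lem}\label{center}
We have $Z=\{1,\nu\}$, and the center of $J$ is $\FF_3$.
\end{lem}
\begin{proof}
By Lemma \ref{scalar}, it is enough to prove the first statement. Suppose that $|Z|>2$, and take the element $c$ of Lemma \ref{big} as the unit of $J$. Then $c\mu_b=-b^2$. So no element has more than four square roots, and for each $a\notin\FF_3$ there is $b\neq\pm a$ with $b^2=a^2$.

If $a$ were central, we would have $(b-a)(b+a)=0$ in a field. Hence the center is $\FF_3$, and $J\subset D$ as in Proposition \ref{zel}. Choose $a$ with $s=a^2\notin\FF_3$, and $b$ as above. Then $ab\neq ba$. Both $s$ and $ab+ba$ commute with $a$ and $b$.

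For $\beta$ in the field $\FF_3(s)$, put $y_\beta=a+\beta b$. This is a nonzero element of $J$, and
\begin{equation}\label{yy}
y_\gamma y_\beta=(1+\beta\gamma)s+\gamma(ab+ba)+(\beta-\gamma)ab .
\end{equation}
In particular, $y_\beta^2$ commutes with $a$ and $b$. Therefore $x_\beta=y_\beta ay_\beta^{-1}=(y_\beta ay_\beta)y_\beta^{-2}$ lies in $J$, and $x_\beta^2=s$. If $x_\beta=x_\gamma$, then $y_\gamma^{-1}y_\beta$ commutes with $a$, and so does $y_\gamma y_\beta$. By \eqref{yy}, $\beta=\gamma$. Thus $s$ has at least nine square roots, a contradiction.
\end{proof}

From now on $J\subset D$ as in Proposition \ref{zel}. Put
\[
r_a=\mu_an^{-1},\qquad B=Sn^{-1}=\{1,\nu\}\cup\{r_a\mid a\in J^\#\},\qquad W=\langle B\rangle .
\]
Then $r_a^2=1$ and $r_{-a}=\nu r_a$. The group $W$ is the stabilizer of $F_\infty$ in $\Gamma$, the set $B$ is normal in it, and (T1), (T2) become \eqref{baer}. So $B$ is a Bol loop of exponent two. We will show that this loop cannot exist.

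Let $W$ act on $J^\#$ by $r_x^{\,g}=r_{x^g}$. For even $g$ this is the linear action on $J$, and an even element that acts trivially lies in $Z$. Moreover,
\[
x^{r_a}=ax^{-1}a .
\]
For $d\in J^\#$, the set $Jd^{-1}$ is a Jordan subalgebra of $D$, isomorphic to the isotope of $J$ with unit $d$.

\begin{lem}\label{fix}
Let $M\leq K^+$, let $J^M$ be its fixed space in $J$, and let $0\neq d\in J^M$. If $\lambda\in J^Md^{-1}$ commutes in $D$ with all elements of $J^Md^{-1}$, then $\lambda\in\FF_3$.
\end{lem}
\begin{proof}
The elements of $M$ are automorphisms of the isotope with unit $d$, so $J^M$ is a Jordan division subalgebra of it. The elements of $S$ that commute with $M$ are $n^{\pm1}$ and the $\mu_a$ with $a\in J^M$. They preserve the set $F^M$ of fixed points of $M$ in $F$. If $s\in S$ maps one point of $F^M$ to another, then so does $s^k$ for each $k\in M$. By (B3), $s$ then commutes with $M$.

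Hence restriction to $F^M$ gives a Baer system over $\MM(J^M)$. Either $J^M=\FF_3d$, or Lemma \ref{center} applies to this system. In both cases the center of $J^Md^{-1}$ is $\FF_3$.
\end{proof}

To a word $r_{a_1}r_{a_2}\cdots r_{a_m}$ of odd length we attach the elements
\[
z=a_ma_{m-1}^{-1}a_{m-2}\cdots a_2^{-1}a_1,\qquad z'=a_1a_2^{-1}a_3\cdots a_{m-1}^{-1}a_m
\]
of $D$. The word acts on $J^\#$ as $x\mapsto zx^{-1}z'$. If $J$ is defined by an involution, then $z'=z^*$. So $z+z'\in J$ in both cases of Proposition \ref{zel}.

\begin{lem}\label{skew}
If a word of odd length represents an element $\kappa\in K$, then $z'=-z$.
\end{lem}
\begin{proof}
Suppose that $d=z+z'\neq0$. Put $k=\kappa^2\in K^+$, $u=zz'^{-1}$ and $u'=z^{-1}z'$. Then $x^k=uxu'$, and
\[
udu'=z(z^{-1}+z'^{-1})z'=d .
\]
It follows that $(yd)^k=(uyu^{-1})d$ for $y\in Jd^{-1}$. Thus the fixed space $J'$ of $k$ consists of the $x\in J$ such that $xd^{-1}$ commutes with $u$.

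Let $\lambda=u+u^{-1}$. Then $\lambda d=ud+du'$ lies in $J$, because $u'=u^*$ when $J$ is defined by an involution. So $\lambda\in J'd^{-1}$, and $\lambda$ commutes with $J'd^{-1}$. By Lemma \ref{fix}, $\lambda\in\FF_3$. Hence $u=\pm1$ or $u^2=-1$. As $d=(1+u)z'\neq0$, we have two cases.

(i) $u=1$. Then $z=z'=-d\in J$, and $\kappa r_z$ is an even element acting trivially. So $\kappa=r_{\pm z}$, which is not in $K$.

(ii) $u^2=-1$. First we show that $J'\neq\FF_3d$. Otherwise, conjugation by $u$ is an automorphism of $Jd^{-1}$ of order at most $2$, with fixed space $\FF_3$. Then $Jd^{-1}=\FF_3\oplus V$, where $y^2\in\FF_3$ for $y\in V$. The quadratic form $\alpha+y\mapsto(\alpha+y)(\alpha-y)$ is anisotropic over $\FF_3$. So $\dim J\leq2$ and $J$ is a field, contrary to Lemma \ref{center}.

We have $z'=(1+u)^{-1}d$, $z=uz'$ and $(1+u)^2=-u$. For $0\neq x=yd\in J'$, this gives
\[
x^\kappa=u(1+u)^{-2}y^{-1}d=-dx^{-1}d .
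\]
Put $\varepsilon=\kappa r_d$. Then $x^\varepsilon=-x$, that is, $r_x^{\,\varepsilon}=\nu r_x$, for all nonzero $x\in J'$. Also
\[
\varepsilon^2=\kappa^2\,r_d^{\,\kappa}\,r_d=k\,r_{-d}\,r_d=k\nu .
\]

Choose $a\in J'\setminus\FF_3d$. By \eqref{baer}, $r_dr_a\in Kb$ for a unique $b\in B$, and $b\notin\{1,\nu\}$ since $a\neq\pm d$. So $b=r_c$ for some $c$. As $k$ fixes $pr_dr_a=pr_c$, we have $c\in J'$. The element
\[
g=\kappa\cdot r_dr_ar_c=\varepsilon\,r_ar_c
\]
lies in $K^+$. Since $\varepsilon$ commutes with $r_ar_c$, we get $g^2=k\nu(r_ar_c)^2$. Therefore $\nu(r_ar_c)^2=r_{-a}r_a^{\,r_c}$ lies in $K\cap BB$, and is trivial. This means that $ca^{-1}c=-a$. So $i=ca^{-1}$ satisfies $i^2=-1$.

For $x=ya\in J'$ we now have
\[
x^g=-ca^{-1}xa^{-1}c=(iyi^{-1})a .
\]
Let $M=\langle k,g\rangle$. Then $J^M$ consists of the $x\in J'$ such that $xa^{-1}$ commutes with $i$. It contains $a$ and $c$. So $i$ lies in $J^Ma^{-1}$ and commutes with all of it. By Lemma \ref{fix}, $i\in\FF_3$, which is impossible.
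\end{proof}

\begin{prop}\label{jordan}
If $J\neq\FF_3$ is a Jordan division algebra of characteristic $3$, then there is no Baer system over $\MM(J)$.
\end{prop}
\begin{proof}
Suppose that there is one. Let $y\in J\setminus\FF_3$. By \eqref{baer}, there is $c\in J^\#$ such that $\kappa_y=r_1r_yr_c$ lies in $K$. The elements attached to this word are $z_y=cy^{-1}$ and $y^{-1}c$. By Lemma \ref{skew}, $c$ anticommutes with $y$. Hence $z_y$ anticommutes with $y$.

Choose $w\in J$ with $u=w^2\notin\FF_3$. Then $z_w$ commutes with $u$. The word $\kappa_u\kappa_w\kappa_{u+1}$ has length nine and lies in $K$. The elements attached to it are
\[
z=-z_{u+1}z_w^{-1}z_u,\qquad z'=z_uz_w^{-1}z_{u+1}.
\]
By Lemma \ref{skew}, $z'=-z$. So $l=z_uz_w^{-1}$ and $l'=z_{u+1}z_w^{-1}$ commute.

On the other hand, $l$ anticommutes with $u$, and $l'$ anticommutes with $u+1$. Thus $lul^{-1}=-u$ and $l'ul'^{-1}=1-u$. It follows that
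\[
(ll')u(ll')^{-1}=u+1,\qquad (l'l)u(l'l)^{-1}=u-1,
\]
which is a contradiction.
\end{proof}

\section{Main theorem}

\begin{thm}\label{mt}
Let $\Pi$ be a projective plane of class I.6, or more generally a plane of order greater than $4$ with an I.6-pencil. Then its homology groups $U_x$ form a special Moufang set that does not come from a quadratic Jordan division algebra. Moreover, one of the following holds:

(a) $U_x$ is an infinite elementary abelian $3$-group;

(b) $U_x$ is perfect, has trivial center, has no involutions, and contains elements of infinite order.
\end{thm}
\begin{proof}
By Proposition \ref{plane}, the Moufang set is special and carries a Baer system. The order of $\Pi$ is $|U|+1$, so $|U|>3$.

Suppose that $U$ is abelian, as it is for every $\MM(J)$. By Proposition \ref{three}, it has exponent $3$. By Proposition \ref{jordan}, the Moufang set does not come from a Jordan algebra. Finite special Moufang sets of odd characteristic are projective lines over fields \cite{Se}, so $U$ is infinite. This is case (a).

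Now suppose that $U$ is not abelian. By Proposition \ref{facts}(e), it has no involutions, its center is trivial, and it is perfect. It remains to show that it is not periodic.

Let $a\in U^\#$ have finite order. This order is an odd prime $q$. Consider the collineations $x(s)=\alpha_{sa}$ and $y(s)=v_{s^{-1}a}$, for $s\in\FF_q^*$, and put $x(0)=y(0)=1$. By \eqref{braid} and Proposition \ref{facts}(d),
\[
\mu_{ta}=x(t)\,y(-t^{-1})\,x(t),\qquad x(s)^{\mu_{ta}}=y(-st^{-2}).
\]
The map $x$ is additive, and hence so is $y$. These are Steinberg's relations, which define $SL_2(\FF_q)$ \cite[Theorem 9]{St}. Hence $\mu_a^4=1$ as a collineation. By (B3), $\mu_a^2=\mu_a\mu_{-a}^{-1}$ has no fixed point in $F_\infty$. So it is an involution whose only fixed point on $\ell_\infty$ is $P$.

An involutory collineation is either a perspectivity or fixes a Baer subplane pointwise \cite[Theorem 4.3]{HP}. In the second case, the fixed line $\ell_\infty$ would contain at least three fixed points. So $\mu_a^2$ is a perspectivity. It fixes the three points $0,\infty,P$ of $L$, and therefore its axis is $L$. Thus $\mu_a^2$ is trivial on $X$.

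If $U$ were periodic, this would hold for all $a\in U^\#$, and $U$ would be abelian by Proposition \ref{facts}(c). So we are in case (b).
\end{proof}

Example \ref{ex4} shows that the bound on the order is needed. Both groups in Theorem \ref{mt} are infinite, so the theorem contains the result of Yaqub. We record two further consequences.

\begin{cor}
In a plane of class I.6, the groups $U_x$ contain no involutions. If they are solvable, or periodic, or have nontrivial center, then they are infinite elementary abelian $3$-groups.
\end{cor}

\begin{cor}\label{cond}
Assume that every special Moufang set has abelian root groups, and that every special Moufang set with root groups of exponent $3$ comes from a Jordan division algebra. Then there is no projective plane of class I.6.
\end{cor}

\section{Open problems}

The two alternatives of Theorem \ref{mt} are not excluded. The following statements would exclude them, and each is implied by the corresponding hypothesis of Corollary \ref{cond}.

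In case (a), we have used the Jordan structure to find square roots in Lemma \ref{center}, and to compute with the elements $z,z'$ attached to a word. We do not know how to do this from the axioms of a Moufang set.

\begin{conj}
There is no Baer system over a special Moufang set whose root groups are infinite elementary abelian $3$-groups.
\end{conj}

In case (b), the difficulty is that the involution argument in the proof of Theorem \ref{mt} says nothing about $\mu_a^2$ when $a$ has infinite order.

\begin{conj}
In every Baer system, $\mu_a^2\in Z$ for all $a\in U^\#$.
\end{conj}

\end{document}
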